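# A short proof of the Calabi–Yau property of superminimal surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forstnerič proved that a bordered superminimal surface of the appropriate spin in a self-dual or anti-self-dual Einstein four-manifold is a uniform limit of complete superminimal surfaces with Jordan boundary. We give a short direct proof. The intrinsic distance to the boundary is made large by one explicit perturbation, a pair of Rudin–Shapiro polynomials composed with an Ahlfors function. No earlier Calabi–Yau theorem and no approximation theorem for Legendrian curves is used. The initial surface need only be of class $C^2$.

## 1. Introduction

A *bordered Riemann surface* is a connected, relatively compact domain $M$ with smooth boundary $bM$ in an open Riemann surface $R$.

Let $f$ be an immersion of $M$ or $\overline M$ into an oriented Riemannian four-manifold $(X,g)$. Orient its normal planes $N_p$ accordingly, and let $S(n)$ be the shape operator in the normal direction $n$. For $v\in T_pM$ define
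$$S_v:N_p\to T_pM,\qquad S_vn=S(n)v .$$
The immersion is *superminimal of positive (negative) spin* if every nonzero $S_v$ maps the unit circle onto a circle centred at $0$, preserving (reversing) orientation. Write $W=W^++W^-$ for the Weyl tensor. One choice of the sign $\pm$ is fixed throughout.

**Theorem A.** *Let $(X,g)$ be an oriented Einstein four-manifold with $W^\pm=0$, and let $M$ be a bordered Riemann surface. Every conformal superminimal immersion $f_0:\overline M\to X$ of spin $\pm$ and class $C^2$ is a uniform limit of continuous maps $f:\overline M\to X$ such that*

- *$f|_M$ is a complete conformal superminimal immersion of spin $\pm$;*
- *$f|_{bM}$ is a topological embedding.*

### Previous work

For $f_0$ of class $C^3$, this is the main theorem of Forstnerič [16, Theorem 1.2]. It follows the constructions of complete bounded discs by Jones [19] for complex curves, by Nadirashvili [22] for minimal surfaces, and by Martín, Umehara and Yamada [21] for Legendrian curves. The case $X=S^4$ was treated in [6, 17].

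The proof in [16] is the only one I know of. It lifts $f_0$ to the twistor space and then invokes five results.

1. The Mergelyan theorem for Legendrian curves [17], proved by analysing the period map of a nonlinear differential equation.
2. Darboux charts along Legendrian curves [3], proved by a normal form computation and Moser's method.
3. The Calabi–Yau theorem for Legendrian curves [3, 7]. It follows the scheme of [2], which combines Riemann–Hilbert problems, gluing of period dominating sprays, and exposing of boundary points.
4. General position theorems for Legendrian curves [3, 6].
5. When the scalar curvature vanishes, a separate Calabi–Yau theorem for complex curves.

Riemann–Hilbert problems and exposing of points remain the method in recent work on prescribed conformal structures, such as [5].

### What is new

The contribution is the proof, which uses none of these five results.

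- Lemma 2 replaces items 1 and 2. It needs only Rouché's theorem in place of a period problem, and only one derivative of the lift. This is why $C^2$ suffices.
- Lemmas 3 and 4 replace items 3 and 5 by the explicit curve (4). The perturbation acts on the whole boundary at once, and its only period condition is linear.
- Lemma 5 replaces item 4 by a short transversality argument.

Baire's theorem then finishes the proof. Section 7 shows that the same argument gives the extension to countably many boundary curves [16, Theorem 5.3].

Several underlying ideas are known. Orthogonal increments were used to gain length by Nadirashvili [22]. The recursion in Lemma 3 is a weighted lacunary form of the Rudin–Shapiro recursion [23]; see [20, §2] for this form. Transversality is used to embed boundaries in [2, 6], and Baire's theorem is applied to completeness in [8].

## 2. Standard facts

### The twistor space

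We may assume that $X$ is connected. Let $\pi:Z\to X$ be the bundle of orthogonal complex structures $J$ on the tangent spaces of $X$ that induce the given orientation (sign $+$) or the opposite one (sign $-$). Let $\xi\subset TZ$ be the horizontal distribution of the Levi-Civita connection. For the natural almost complex structure on $Z$, the bundle $\xi$ is complex and
$$d\pi:\xi_J\to (T_{\pi(J)}X,J)$$
is a complex-linear isomorphism. We use the theorems of Atiyah–Hitchin–Singer [10, Theorem 4.1] and Salamon [24, Theorem 10.1]; see also [12, Theorem 4.2].

**(T)** *If $g$ is Einstein and $W^\pm=0$, then $Z$ is a complex threefold and $\xi$ is a holomorphic subbundle. It is a contact structure if the scalar curvature is nonzero, and it is integrable if the scalar curvature is zero.*

Let $\mathcal H$ be the set of $C^1$ immersions $\overline M\to Z$ that are holomorphic in $M$ and tangent to $\xi$, with the topology of uniform convergence. The next lemma is the correspondence of Bryant [11] and Friedrich [18].

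**Lemma 1.** *The map $f_0$ in Theorem A equals $\pi\circ F_0$ for some $F_0\in\mathcal H$. Conversely, if $F:M\to Z$ is a holomorphic immersion tangent to $\xi$, then $\pi\circ F$ is a conformal superminimal immersion of spin $\pm$.*

*Proof.* For a $C^2$ immersion $f$, let $J_f$ be the rotation by $90^\circ$ in its tangent planes and by $\pm90^\circ$ in its normal planes. This is a $C^1$ lift of $f$ to $Z$. On $f^*TX=TM\oplus N$ the Levi-Civita connection is
$$\nabla_v=\begin{pmatrix}\nabla^T_v&-S_v\\ S_v^*&\nabla^N_v\end{pmatrix}.$$
The diagonal part commutes with $J_f$. Hence $J_f$ is parallel, that is, tangent to $\xi$, exactly when $S_vJ_f=J_fS_v$ for all $v$. This condition says that $f$ is superminimal of spin $\pm$.

A lift $F$ of $f$ that is tangent to $\xi$ is holomorphic exactly when $df\circ i=F\circ df$. This holds exactly when $f$ is conformal and $F=J_f$. Both assertions follow, since $d\pi$ is injective on $\xi$. ∎

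### Function theory

We use Cartan's Theorem B, the Oka–Grauert principle, and the existence of a holomorphic embedding of $R$ in some $\mathbb C^k$. We also use the following three general facts. Here $\mathcal A^r$ denotes the $C^r$ functions on $\overline M$ that are holomorphic in $M$, and $\mathbb D$ is the unit disc.

**(F1)** (Ahlfors [1].) There is a finite branched covering $h:\overline M\to\overline{\mathbb D}$, holomorphic in $M$ and smooth on $\overline M$, with $|h|=1$ and $dh\ne0$ on $bM$.

**(F2)** For $r=0,1$, functions holomorphic near $\overline M$ are dense in $\mathcal A^r$ (Mergelyan's theorem; see [13, Theorem 16]). Functions in $\mathcal A^0$ without a common zero generate the unit ideal (Arens [9]).

**(F3)** (Tubular neighbourhoods of graphs [15, Theorem 1.2].) Let $F$ be a continuous map from $\overline M$ to a complex $m$-manifold $B$, holomorphic in $M$. Its graph has a Stein neighbourhood $\Omega\subset R\times B$ that is biholomorphic, over $R$, to an open subset of $R\times\mathbb C^m$ with convex fibres.

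Such an $\Omega$ is homotopy equivalent to an open subset of $R$, hence to a one-dimensional complex. By the Oka–Grauert principle [14, Theorem 5.3.1], all holomorphic vector bundles on $\Omega$ are trivial. Neighbourhoods of this kind are also the starting point of [17].

Fix a holomorphic $1$-form $\theta$ without zeros on $R$, and write $s'=ds/\theta$ for maps defined on subsets of $R$. For small $t\in\mathbb C$, let $p+t$ denote the flow of the vector field dual to $\theta$. In a coordinate $x$ with $dx=\theta$ this is ordinary addition. So for a small function $a$, the map $p\mapsto p+a(p)$ pulls $\theta$ back to $\theta+da$.

## 3. Reduction to a model

On $R\times\mathbb C^2$, with points $(p,y,z)$, consider the plane field
$$\eta=\ker(dz-y\theta).$$

**Lemma 2.** *Let $F\in\mathcal H$. There are a neighbourhood $\mathcal U$ of $\overline M\times\{0\}$ in $R\times\mathbb C^2$ and a holomorphic map $\Psi:\mathcal U\to Z$ such that*

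- *$d\Psi$ maps each plane of $\eta$ isomorphically onto a plane of $\xi$;*
- *$\Psi(\cdot,0,0)$ is as close to $F$ as we wish, uniformly on $\overline M$.*

*Proof.* Suppose first that $\xi$ is contact. Take a neighbourhood $\Omega\subset R\times Z$ of the graph of $F$ as in (F3). The pullbacks of $\xi$ and $TZ/\xi$ to $\Omega$ are trivial. By Theorem B, the pullback of $TZ$ therefore has a holomorphic frame $V_1,V_2,V_3$ with $V_1,V_2$ spanning $\xi$. We regard these as vector fields on open subsets of $Z$, depending on a parameter $p\in R$.

Along the graph, $F'=a_1V_1+a_2V_2$, where $a_1,a_2\in\mathcal A^0$ have no common zero. By (F2) there are $b_1,b_2$, holomorphic near $\overline M$, such that $a_1b_2-a_2b_1$ has no zero on $\overline M$. Put $V=b_1V_1+b_2V_2$. Then $F'$ and $V$ span $\xi$ along the graph.

Applying (F2) in the coordinates of (F3), choose maps $F_j$, each holomorphic near $\overline M$, that converge in $C^1(\overline M)$ to $F_\infty:=F$. They need not be tangent to $\xi$. Using the flows of $V$ and $V_3$ with parameter $p$, set
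$$\Psi_j(p,t,z)=\phi^{V}_t\circ\phi^{V_3}_z\,(F_j(p)).$$
For small $r>0$, we have $\Psi_j\to\Psi_\infty$ in $C^1$ on $K=\overline M\times\{|t|,|z|\le r\}$. At $(p,0,0)$ the partial derivatives of $\Psi_\infty$ are $F',V,V_3$. After decreasing $r$, it follows that $d\Psi_j$ is invertible and $\partial_z\Psi_j\notin\xi$ on $K$ for all large $j\le\infty$. Moreover $\partial_t\Psi_j=V\in\xi$. Hence
$$\Psi_j^*\xi=\ker(dz-Y_j\theta),\tag{1}$$
where $Y_j\to Y_\infty$ uniformly on $K$ and $Y_\infty(p,0,0)=0$.

For finite $j$, both $\Psi_j$ and $Y_j$ are holomorphic near $K$. If $\alpha$ is a local holomorphic form with kernel $\xi$, then (1) gives
$$\Psi_j^*(\alpha\wedge d\alpha)=\alpha(\partial_z\Psi_j)^2\,\partial_tY_j\;\theta\wedge dt\wedge dz .$$
The form $\alpha\wedge d\alpha$ has no zeros, and $d\Psi_j$ converges uniformly to the invertible $d\Psi_\infty$. So $|\partial_tY_j|\ge c>0$ on $K$ for large $j$, with $c$ independent of $j$.

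By Cauchy's estimates, for $p\in\overline M$ and $|t|\le r/2$,
$$|Y_j(p,t,0)-t\,\partial_tY_j(p,0,0)|\le |Y_j(p,0,0)|+C|t|^2,$$
with $C$ independent of $j$ and $p$. Choose $\rho>0$ small and then $j$ large, so that the right side is less than $c\rho$ for $|t|=\rho$. By Rouché's theorem, $Y_j(p,\cdot,0)$ has exactly one zero $\tau(p)$ in $|t|\le\rho$.

The map $(p,t,z)\mapsto(p,Y_j,z)$ is locally biholomorphic. It maps the compact set $\{(p,\tau(p),0):p\in\overline M\}$ bijectively onto $\overline M\times\{0\}$, so it is biholomorphic between neighbourhoods of these sets. Let $\Psi$ be $\Psi_j$ composed with its inverse. Then $\Psi$ is locally biholomorphic, and $\Psi^*\xi=\eta$ by (1). Finally, $\Psi(p,0,0)=\Psi_j(p,\tau(p),0)$ is close to $F(p)$ when $\rho$ is small and $j$ is large.

If $\xi$ is integrable, then $F$ is a $C^1$ map into one leaf $\Lambda$, which is a complex surface. Construct $V$ and $F_j$ as above, with $\Lambda$ in place of $Z$ and without $V_3$. For large $j$, the map $(p,y)\mapsto\phi^V_y(F_j(p))\in\Lambda$ is locally biholomorphic near $\overline M\times\{0\}$. The projection $(p,y,z)\mapsto(p,y)$ is an isomorphism on each plane of $\eta$. So $\Psi(p,y,z)=\phi^V_y(F_j(p))$ has the required properties. ∎

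Call a $C^1$ immersion $G:\overline M\to\mathcal U$ *Legendrian* if it is holomorphic in $M$ and tangent to $\eta$. Then $\Psi\circ G\in\mathcal H$. To approximate $F$ in $\mathcal H$, it therefore suffices to approximate the zero section $p\mapsto(p,0,0)$ by Legendrian immersions.

We write $\psi=\pi\circ\Psi$. From now on we use only that $\psi$ is smooth and that $d\psi$ maps each plane of $\eta$ isomorphically onto a tangent space of $X$.

## 4. Making the boundary far away

For a polynomial map $P:\mathbb C\to\mathbb C^2$, put
$$\mu_P(r)=\min_{|\zeta|=r}|P'(\zeta)|,\qquad \nu_P(r)=\max_{|\zeta|=r}|P'(\zeta)|.$$
The following discs have size $\sqrt n$ and radial length about $n$.

**Lemma 3.** *Fix $0<r_0<1$. For every $n\ge1$ there is a polynomial map $P_n:\mathbb C\to\mathbb C^2$ with real coefficients such that*
$$|P_n|^2=n\ \text{ on } b\mathbb D,\qquad \int_0^1\nu_{P_n}\,dr<n,\qquad \int_{r_0}^1\mu_{P_n}\,dr>n-2 .$$

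*Proof.* Take $P_1=(1,0)$. Given $P_n=(a,b)$ of degree $m$, put
$$Q(\zeta)=\frac{\zeta^m}{\sqrt n}\bigl(-b(1/\zeta),\,a(1/\zeta)\bigr),\qquad P_{n+1}=P_n+\zeta^kQ,$$
with $k$ large. On $b\mathbb D$ we have $Q=\zeta^m(-\bar b,\bar a)/\sqrt n$, a unit vector orthogonal to $P_n$. Thus $|P_{n+1}|^2=n+1$ on $b\mathbb D$, and $|Q|\le1$ on $\overline{\mathbb D}$.

Let $C$ bound $|P_n'|+|Q'|$ on $\overline{\mathbb D}$. From
$$P_{n+1}'=P_n'+k\zeta^{k-1}Q+\zeta^kQ'$$
we get, for large $k$,
$$\int_0^1\nu_{P_{n+1}}\le\int_0^1\nu_{P_n}+1+\frac C{k+1}<n+1 .$$

Now fix $\rho\in(r_0,1)$. As $k\to\infty$, we have $P_{n+1}'\to P_n'$ uniformly on $|\zeta|\le\rho$, and $\int_\rho^1kr^{k-1}dr\to1$. Therefore
$$\liminf_{k\to\infty}\int_{r_0}^1\mu_{P_{n+1}}\ge\int_{r_0}^\rho\mu_{P_n}+\min_{\rho\le|\zeta|\le1}|Q|-C(1-\rho).$$
As $\rho\to1$, the right side tends to $\int_{r_0}^1\mu_{P_n}+1>n-1$. So every large $k$ works. ∎

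Fix $p_0\in M$. For $F\in\mathcal H$, let $d_F$ be the distance on $\overline M$ defined by the metric $(\pi\circ F)^*g$.

**Lemma 4.** *For every $\ell>0$, the maps $F\in\mathcal H$ with $d_F(p_0,bM)>\ell$ are dense in $\mathcal H$.*

*Proof.* Apply Lemma 2 to the map to be approximated. Over a compact neighbourhood of $\overline M\times\{0\}$ in $\mathcal U$, there is $c>0$ such that
$$|d\psi(e)|_g\ge c\,|(\theta(e),dy(e))|\qquad\text{for all } e\in\eta.\tag{2}$$
Take $h$ from (F1). Choose $r_0\in(|h(p_0)|,1)$ and $C>0$ such that $|\theta|\le C|dh|$ wherever $|h|\ge r_0$. Put $L=\ell/c+C+1$ and
$$E_n=(u_n,v_n)=\frac Ln\,P_n .$$
By Lemma 3,
$$\max_{\overline{\mathbb D}}|E_n|\to0,\qquad \limsup_{n\to\infty}\int_0^1\nu_{E_n}\le L,\qquad \liminf_{n\to\infty}\int_{r_0}^1\mu_{E_n}\ge L.\tag{3}$$

*Two small adjustments.* The properties (3) survive any changes of $E_n$ that tend to $0$ in $C^1(\overline{\mathbb D})$. By such changes we arrange that

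(i) the form $(v_n\circ h)\,\theta$ is exact;

(ii) the forms $\theta+d(u_n\circ h)$ and $d(v_n\circ h)$ have no common zero on $\overline M$.

For a polynomial $v$, let $\Pi v$ be the vector of periods of $(v\circ h)\theta$ over a homology basis of $M$. The linear map $\Pi$ has finite rank and is bounded for the supremum norm on $\overline{\mathbb D}$. Choose a linear right inverse $\Gamma:\operatorname{im}\Pi\to\mathbb C[\zeta]$. Then $\Gamma\Pi v_n\to0$ in a fixed finite-dimensional space of polynomials, hence in $C^1$. Replacing $v_n$ by $v_n-\Gamma\Pi v_n$ gives (i).

The kernel of $\Pi$ is infinite-dimensional. After adding a small element of it, we may assume that $v_n$ is nonconstant. Then $d(v_n\circ h)$ has finitely many zeros on $\overline M$. At each of them, $\theta+t\,d(u_n\circ h)$ vanishes for at most one $t\in\mathbb C$. Replacing $u_n$ by $t_nu_n$, for a suitable $t_n$ sufficiently close to $1$, gives (ii).

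*The curve.* Define
$$G_n(p)=\Bigl(p+u_n(h(p)),\ \ v_n(h(p)),\ \ \int_0^{h(p)}v_n\,du_n+\int_{p_0}^p(v_n\circ h)\,\theta\Bigr).\tag{4}$$
The first integral is taken in the disc, and the second is well defined by (i). Both tend to $0$ uniformly by (3). Indeed, integration along a radius bounds the first by $\max|v_n|\int_0^1\nu_{E_n}$, and the second is at most a constant times $\max|v_n|$. So $G_n$ is defined for large $n$ and converges uniformly to the zero section. Since
$$G_n^*dz=(v_n\circ h)\bigl(d(u_n\circ h)+\theta\bigr)=G_n^*(y\theta),$$
it is tangent to $\eta$. By (ii) it is an immersion.

*The length.* For large $n$, at points where $|h|\ge r_0$, inequality (2) gives
$$|d(\psi\circ G_n)|\ge c\,\bigl(|E_n'(h)|\,|dh|-|\theta|\bigr)_+\ge c\,\bigl(\mu_{E_n}(|h|)-C\bigr)_+\,|dh| ,$$
where $x_+=\max(x,0)$. Along a path from $p_0$ to $bM$, the function $|h|$ takes every value in $[r_0,1]$, and $|dh|\ge\bigl|d|h|\bigr|$. Hence, for large $n$,
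$$d_{\Psi\circ G_n}(p_0,bM)\ge c\int_{r_0}^1(\mu_{E_n}-C)_+\,dr>c\,(L-1-C)=\ell .\qquad ∎$$

## 5. Embedding the boundary

**Lemma 5.** *The maps $F\in\mathcal H$ for which $\pi\circ F$ is injective on $bM$ are dense in $\mathcal H$.*

*Proof.* We make the set of double points countable and then slide the boundary off it.

Apply Lemma 2, and choose an open set $U$ with $\overline M\subset U\Subset R$ and $\overline U\times\{0\}\subset\mathcal U$. Embed $R$ in some $\mathbb C^k$, and let $\mathcal P$ be the space of restrictions to $R$ of polynomials of degree at most $3$. For $s$ in a small ball about $0$ in $\mathcal P$, the map
$$G_s:U\to\mathcal U,\qquad G_s(p)=(p,s'(p),s(p))$$
is a holomorphic immersion tangent to $\eta$. Put $f_s=\psi\circ G_s$.

We claim that the map
$$(s,p,q)\mapsto(f_s(p),f_s(q))\in X\times X,\qquad p,q\in U,\ p\ne q,$$
is transverse to the diagonal. Given $p\neq q$, choose an affine function $\lambda\in\mathcal P$ with $\lambda(p)=0$, $\lambda'(p)\ne0$ and $\lambda(q)=1$. Then $\sigma=\lambda(1-\lambda)^2\in\mathcal P$ satisfies
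$$\sigma(p)=\sigma(q)=\sigma'(q)=0,\qquad\sigma'(p)\ne0 .$$
Varying $s$ along $\mathbb C\sigma$ fixes $G_s(q)$ and moves $G_s(p)$ along $\mathbb C\partial_y$. Varying $p$ moves $G_s(p)$ along the tangent line of $G_s$. These two complex lines span the plane of $\eta$, which $d\psi$ maps onto $T_{f_s(p)}X$. The image of the differential thus contains $T_{f_s(p)}X\times\{0\}$, which proves the claim.

The diagonal has real codimension $4=\dim_{\mathbb R}(U\times U)$. By the parametric transversality theorem, there are arbitrarily small $s$ for which
$$\{(p,q):p\ne q,\ f_s(p)=f_s(q)\}$$
is a zero-dimensional manifold, hence countable. Fix such an $s$, and let $D\subset U$ be the countable set of points occurring in these pairs.

For each $q\in D$, the small $t\in\mathbb C$ with $q-t\in bM$ form a set of measure zero. So there are arbitrarily small $t$ for which $bM+t$ misses $D$. The Legendrian immersion $p\mapsto G_s(p+t)$ is then close to the zero section, and its composition with $\psi$ is injective on $bM$. ∎

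## 6. Proof of Theorem A

Give $Z$ a complete metric, and let $\mathcal X$ be the closure of $\mathcal H$ in $C(\overline M,Z)$. This is a complete metric space. By Weierstrass's theorem, its elements are holomorphic and tangent to $\xi$ in $M$.

Fix a distance function on $R$ and an exhaustion of $M$ by compact sets $K_n$. For $F\in\mathcal X$ and $f=\pi\circ F$, consider these conditions:

- $(a_n)$ $dF$ has no zero on $K_n$.
- $(b_n)$ $f(p)\ne f(q)$ whenever $p,q\in bM$ and $\operatorname{dist}(p,q)\ge1/n$.
- $(c_n)$ $f\circ\gamma$ has length at least $n$ for every path $\gamma:[0,1)\to M$ that starts at $p_0$ and has a limit point in $bM$.

We show that each condition holds on a dense open subset of $\mathcal X$. Condition $(a_n)$ is open by Cauchy's estimates, and it holds on $\mathcal H$. Condition $(b_n)$ is open by compactness and dense by Lemma 5.

For $(c_n)$, it suffices by Lemma 4 to verify the condition on a neighbourhood of each $F\in\mathcal H$ with $d_F(p_0,bM)>4n+1$. Since $f=\pi\circ F$ is a $C^1$ immersion of the compact surface $\overline M$, there is $\delta\in(0,1)$ such that
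$$d_F(p,q)=\delta\quad\Longrightarrow\quad \operatorname{dist}_g(f(p),f(q))\ge\delta/2 .$$
Put $m=\lceil4n/\delta\rceil$, so that $m\delta<d_F(p_0,bM)$. Taking successive exit points from $d_F$-balls of radius $\delta$, we see that any path $\gamma$ as in $(c_n)$ passes in order through points $p_0,p_1,\dots,p_m$ with $d_F(p_{i-1},p_i)=\delta$. If $\tilde f$ is uniformly within $\delta/8$ of $f$, then consecutive points $\tilde f(p_i)$ are at least $\delta/4$ apart. So $\tilde f\circ\gamma$ has length at least $m\delta/4\ge n$, as required.

By Baire's theorem, the maps satisfying all the conditions are dense in $\mathcal X$. Choose such an $F$ close to the lift $F_0\in\mathcal H$ given by Lemma 1. Then $f=\pi\circ F$ is continuous on $\overline M$ and uniformly close to $f_0$.

By the conditions $(a_n)$ and Lemma 1, $f|_M$ is a conformal superminimal immersion of spin $\pm$. Every divergent path in $M$ has a limit point in $bM$, so the conditions $(c_n)$ make $f|_M$ complete. By the conditions $(b_n)$, $f$ is injective on the compact set $bM$, and hence is a topological embedding there. ∎

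## 7. Countably many boundary curves

The same argument proves [16, Theorem 5.3], whose Euclidean model is due to Alarcón and Forstnerič [4].

Let $D_0,D_1,\dots$ be pairwise disjoint, smoothly bounded closed discs in a compact Riemann surface $\Sigma$, such that $M=\Sigma\setminus\bigcup_iD_i$ is a domain. Put $M_k=\Sigma\setminus\bigcup_{i\le k}\mathring D_i$ and $\overline M=\bigcap_kM_k$.

**Theorem B.** *Let $X$ be as in Theorem A. Every $C^2$ conformal superminimal immersion $M_j\to X$ of spin $\pm$ is a uniform limit on $\overline M$ of continuous maps $f:\overline M\to X$ such that*

- *$f|_M$ is a complete conformal superminimal immersion of spin $\pm$;*
- *the sets $f(bD_i)$ are pairwise disjoint Jordan curves of Hausdorff dimension one.*

*Proof.* Let $\mathcal H_k$ be the space $\mathcal H$ for the compact bordered surface $M_k$. Let $\mathcal X$ be the closure in $C(\overline M,Z)$ of the restrictions of the elements of all the $\mathcal H_k$. Fix $p_0\in M$, and use the conditions of Section 6 with $bM_n$ in place of $bM$ in $(b_n)$ and $(c_n)$.

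An element of $\mathcal H_j$ restricts to an element of $\mathcal H_k$ for $k\ge\max(j,n)$, and $bM_n\subset bM_k$. The arguments of Section 6, applied on $M_k$, therefore show that each condition holds on a dense open subset of $\mathcal X$. Add one more condition:

- $(d_n)$ $f(bM_n)$ is covered by finitely many open balls whose radii satisfy $\sum r_i^{1+1/n}<1/n$.

This condition is open. It holds on every $\mathcal H_k$, because there $f(bM_n)$ has finite length.

By Baire's theorem, the maps satisfying all four families of conditions are dense. For such a map, the conditions $(a_n)$ make $f|_M$ a conformal superminimal immersion of spin $\pm$. A divergent path in $M$ has a limit point in some $bD_i$, and $bD_i\subset bM_n$ for all $n\ge i$. So the conditions $(c_n)$ give completeness. The conditions $(b_n)$ make $f$ injective on $\bigcup_ibD_i$. The conditions $(d_n)$ show that each Jordan curve $f(bD_i)$ has Hausdorff dimension at most one, hence exactly one. ∎
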